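\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{MainTheorem}{Theorem}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}^\infty}
\newcommand{\Ksm}{\mathcal{K}^{sm}}
\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}

\title[The product formula for smooth valuations]
{The product formula for smooth valuations by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The formula of Alesker and Bernig for the product of smooth valuations
on a manifold is derived from Fubini's theorem and a change of
variables. The latter comes from a decomposition of the Minkowski sum
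of two smooth convex bodies into three explicit pieces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A {\it valuation} is a finitely additive set function. Let $X$ be an
oriented manifold of dimension $n\geq 1$, and let $\pi:\p_X\to X$ be
its cosphere bundle. A valuation $\mu$ on the compact submanifolds with
corners $P\subset X$ is {\it smooth} if
\begin{equation} \label{eq_smooth}
\mu(P)=\int_{N(P)}\omega+\int_P\phi
\end{equation}
for some pair $(\omega,\phi)\in\Omega^{n-1}(\p_X)\times\Omega^n(X)$,
where $N(P)$ is the conormal cycle. Such a pair is said to
{\it represent} $\mu$. The space $\V(X)$ of smooth valuations carries a
product, due to Alesker \cite{ale04,ale1} for $X=\R^n$ and to Alesker
and Fu \cite{alefu} in general.

This product is defined through special valuations. Let $\Ksm$ be the
set of convex bodies in $\R^n$ with smooth boundary and positive
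curvature. For $A\in\Ksm$ and a form $m\in\Omega^n(\R^n)$, viewed as a
measure, there is a smooth valuation with $\mu_{A,m}(K)=m(K+A)$ on
compact convex sets $K$. The product on $\V(\R^n)$ is the unique
continuous bilinear map such that
\begin{equation} \label{eq_def_product}
(\mu_{A,m'}\cdot\mu_{B,m})(K)=(m'\times m)(\Delta K+A\times B),
\end{equation}
where $\Delta:\R^n\to\R^n\times\R^n$ is the diagonal map. On a manifold
one multiplies in coordinate charts.

Alesker and Bernig computed the product on the level of forms. To state
their result, let $D$ be the Rumin operator, $s$ the antipodal map of
$\p_X$, and $q_1,q_2$ the two projections of $\p_X\times_X\p_X$. Let
$\GT:\Omega^*(\p_X\times_X\p_X)\to\Omega^{*-n}(\p_X)$ be the Gelfand
transform of Section \ref{sec_blow_up}. It integrates over all ways of
writing a covector as a sum of two covectors.

\begin{MainTheorem}[{\cite[Theorem 2]{albe}}] \label{mthm_prod}
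Suppose that $\mu_1,\mu_2\in\V(X)$ are represented by
$(\omega_1,\phi_1)$ and $(\omega_2,\phi_2)$. Then the pair
\begin{equation} \label{eq_formula}
\begin{aligned}
\omega&=\GT(q_1^*\omega_1\wedge q_2^*D\omega_2)
        +\omega_1\wedge\pi^*\pi_*\omega_2,\\
\phi&=\pi_*\big(\omega_1\wedge s^*(D\omega_2+\pi^*\phi_2)\big)
        +\phi_1\wedge\pi_*\omega_2
\end{aligned}
\end{equation}
represents $\mu_1\cdot\mu_2$.
\end{MainTheorem}

The purpose of this paper is to give a short proof of this theorem.

Let us describe the earlier approaches. In \cite{albe} the product is
obtained by restricting an exterior product to the diagonal. This
involves a class of transversal subsets of $X\times X$, a formula for
the normal cycle of $K+A\times B$, repeated applications of Stokes's
theorem, and the identification of the lifted normal cycle of
$\Delta P$ by the constancy theorem. Fu \cite{fu16} later explained the
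four terms of \eqref{eq_formula} geometrically. Starting from the
formula, he showed that multiplication by an average of functionals
$\chi(\cdot\cap Q)$, with $\chi$ the Euler characteristic, amounts to
averaging intersections with the sets $Q$. His argument uses generic
transversality, oriented intersections, the smoothing of currents by
families of diffeomorphisms, and Morse theory.

We follow Fu in reading \eqref{eq_formula} as an average of
intersections, but we only intersect a convex body with the translates
of another one. The following statement is the counterpart of his
theorem in this situation. Translations do not move codirections, so
they are not among the families allowed in \cite{fu16} when $n\geq2$.

\begin{MainTheorem} \label{mthm_translative}
Let $X=\R^n$, let $\mu_1$ be any smooth valuation, and let
$\mu_2=\mu_{B,m}$. Choose representing pairs and define $(\omega,\phi)$
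by \eqref{eq_formula}. Then for all $K\in\Ksm$
\begin{displaymath}
\int_{\R^n}\mu_1\big(K\cap(y-B)\big)\,dm(y)
=\int_{N(K)}\omega+\int_K\phi.
\end{displaymath}
\end{MainTheorem}

Theorem \ref{mthm_prod} follows from this by Fubini's theorem and
continuity.

The simplification comes from fixing the normal direction $\xi$ and
letting $y$ vary. Up to a null set, $K+B$ then splits into a translate
of $B$, a translate of $K$, and the image of the map
\begin{displaymath}
\eta\mapsto\nabla h_K(\xi+\eta)+\nabla h_B(\eta),
\end{displaymath}
where $h$ denotes the support function. These pieces produce the three
terms of \eqref{eq_formula} that contain $\omega_1$. The displayed map
is the gradient of a convex function, so its Jacobian is nonnegative,
and this settles the orientations. None of the tools listed above is
needed, and no result of \cite{albe} or \cite{fu16} is used.

The decomposition is a smooth analogue of the displacement of normal
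cones in Betke's formula for mixed volumes of polytopes \cite{betke}.
Sums of normal vectors also underlie the translative formula of Rataj
and Z\"ahle \cite{raza}.

\subsection*{Plan of the paper}

Section \ref{sec_background} states the known facts on which we rely,
and Section \ref{sec_blow_up} defines the Gelfand transform. The
decomposition of $K+B$ is established in Section
\ref{sec_decomposition}, and both theorems are proved in Section
\ref{sec_product}. The valuations $\mu_{A,m}$ span a dense subspace of
$\V(\R^n)$; this fact belongs to the construction of the product and is
used in \cite{albe} as well. Section \ref{sec_density} gives a direct
proof of it, and may be skipped by a reader who accepts that
construction.

\section{Background}
\label{sec_background}

\subsection{Conventions}

Forms and valuations are complex valued. A sphere is oriented as the
boundary of a ball, and a fiber bundle $\pi:M\to Y$ is oriented locally
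as base times fiber. Fiber integration is normalized by
$\int_Y\alpha\wedge\pi_*\beta=\int_M\pi^*\alpha\wedge\beta$. Thus
\begin{equation} \label{eq_fiber}
\int_Z\pi_*\beta=\int_{\pi^{-1}Z}\beta
\end{equation}
for a compact oriented submanifold $Z\subset Y$. We write $S$ for the
unit sphere of $\R^n$ and identify $\p_{\R^n}$ with $\R^n\times S$.

\subsection{Smooth valuations and the Rumin operator}

The Fr\'echet topology of $\V(X)$ is the quotient of the
$C^\infty$-topology on representing pairs \cite[Section 3.2]{ale4}.

The contact hyperplane of $\p_X$ at $(x,[\xi])$ is the kernel of
$\xi\circ d\pi$. A form is {\it vertical} if it vanishes on all contact
hyperplanes. Each $\omega\in\Omega^{n-1}(\p_X)$ admits exactly one
vertical form $\omega'$ for which $d(\omega+\omega')$ is vertical, and
$D\omega:=d(\omega+\omega')$ is a differential operator \cite{rumin}.
In particular $D\omega=d\omega$ whenever $d\omega$ is vertical.

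\begin{Theorem}[Bernig and Br\"ocker \cite{bebr}] \label{thm_kernel}
A pair $(\omega,\phi)$ represents the zero valuation precisely when
$\pi_*\omega=0$ and $D\omega+\pi^*\phi=0$.
\end{Theorem}

Hence the function $f_\mu:=\pi_*\omega$ and the $n$-form
$\tau_\mu:=D\omega+\pi^*\phi$ depend only on the valuation $\mu$, and
they determine it. It also follows that $\mu$ is determined by its
restrictions to the members of an open cover.

For $X=\R^n$, the right hand side of \eqref{eq_smooth} makes sense for
every nonempty compact convex set $C$, and is continuous in the
Hausdorff metric \cite[Section 2.1]{alefu}. The resulting function of
$C$ determines $\mu$ \cite[Proposition 2.4.10]{ale2}. Consequently,
{\it a smooth valuation on $\R^n$ is determined by its values on
$\Ksm$}. We put $\mu(\emptyset)=0$.

\subsection{Convex bodies}

We refer to \cite[Sections 2.5 and 3.2]{schneider} for the following
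properties of a body $K\in\Ksm$. Its support function $h_K$ is smooth
away from $0$, and $\nabla h_K(\zeta)$ is the only point of $K$ having
$\zeta\neq0$ as an outer normal. The Hessian $\nabla^2h_K(\zeta)$ is
positive semi-definite with kernel $\R\zeta$. Let $\Nor(K,z)$ be the
cone of outer normals at $z\in K$, which is $\{0\}$ at interior points.
By Blaschke's rolling theorem, $K$ lies in a ball of fixed radius
touching it at any prescribed boundary point. So there is $c>0$ with
\begin{equation} \label{eq_rolling}
\langle\zeta,z-w\rangle\geq c\,|\zeta|\,|z-w|^2,
\qquad z,w\in K,\ \zeta\in\Nor(K,z).
\end{equation}

Let $C$ be any convex body and $C_1$ its parallel body at distance $1$.
The normal cycle $N(C)$ consists of the pairs $(z,\xi)\in C\times S$
with $\xi\in\Nor(C,z)$. It is oriented by the bi-Lipschitz map
$(z,\xi)\mapsto z+\xi$ onto $\partial C_1$. Suppose that each
$\xi\in S$ is normal at a single point $z(\xi)$ and that $z$ is
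Lipschitz. Then $\xi\mapsto z(\xi)+\xi$ inverts the Gauss map of $C_1$
and so preserves orientation. Therefore
\begin{equation} \label{eq_graph}
\int_{N(C)}\omega=\int_S(z,\mathrm{id})^*\omega.
\end{equation}
For $C\in\Ksm$ this applies with $z=\nabla h_C$.

\subsection{The valuations $\mu_{A,m}$ and the product}

For $A\in\Ksm$, define
\begin{displaymath}
H_A:\p_{\R^n}\to\R^n,\qquad H_A(x,\xi):=x+\nabla h_A(\xi).
\end{displaymath}
The next computation is standard.

\begin{Lemma} \label{lemma_generators}
Let $m=d\rho\in\Omega^n(\R^n)$. The valuation $\mu=\mu_{A,m}$ is
represented by $(H_A^*\rho,0)$, and
\begin{displaymath}
f_\mu(x)=m(x+A),\qquad \tau_\mu=H_A^*m.
\end{displaymath}
\end{Lemma}

\proof
For $K\in\Ksm$, the map $\nabla h_K+\nabla h_A$ parametrizes
$\partial(K+A)$ with its orientation. By \eqref{eq_graph} and Stokes's
theorem, $\int_{N(K)}H_A^*\rho=m(K+A)$. This extends to all compact
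convex sets by continuity. The same argument, applied to
$x+\nabla h_A$, gives $f_\mu$. Finally, $dH_A$ maps the contact
hyperplane at $(x,\xi)$ into $\xi^\perp$. So the $n$-form
$dH_A^*\rho=H_A^*m$ is vertical, and it equals $DH_A^*\rho$.
\endproof

\begin{Proposition} \label{prop_density}
The valuations $\mu_{A,m}$ span a dense subspace of $\V(\R^n)$.
\end{Proposition}

This goes back to \cite[Corollary 3.1.7]{ale1}; a proof is given in
Section \ref{sec_density}. Of the product we use only its defining
properties. On $\R^n$ it is continuous and bilinear and satisfies
\eqref{eq_def_product} \cite[Section 4]{ale1}. On $X$ it restricts to
this affine product in every chart diffeomorphic to $\R^n$
\cite{alefu}. The exterior product of \cite{albe} is by definition the
affine one in charts, so its restriction to the diagonal is the same
product.

\section{Blow-up space}
\label{sec_blow_up}

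We recall the space which enters Theorem \ref{mthm_prod}, with the
orientation chosen in \cite{albe}. Consider the tuples
\begin{displaymath}
(x,[\xi:\eta],[\xi],[\eta],[\xi+\eta]),
\qquad \xi,\ \eta,\ \xi+\eta\in T_x^*X\setminus\{0\},
\end{displaymath}
where brackets denote rays and $[\xi:\eta]$ is the ray through
$(\xi,\eta)$. Let $\bar\p$ be the closure of this set in the fiber
product of the four sphere bundles. The third and fourth entries define
a map $\bar\Phi:\bar\p\to\p_X\times_X\p_X$, and the fifth defines a map
$\bar p:\bar\p\to\p_X$.

In a chart, $\bar\p=\R^n\times\bar S$, where $\bar S$ is the oriented
blow-up of $S^{2n-1}$ along the disjoint spheres $\{\xi=0\}$,
$\{\eta=0\}$ and $\{\xi+\eta=0\}$. It is a compact manifold with
boundary: $(|\xi|/|\eta|,[\xi],[\eta])$ is a collar at the first
sphere, and the other two are treated alike. We give $\bar S$ the
orientation of $S^{2n-1}$. Moreover $\bar p=\mathrm{id}\times\bar p_0$
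with a smooth $O(n)$-equivariant map $\bar p_0:\bar S\to S$. Hence
$\bar p$ is a fiber bundle with compact fibers of dimension $n$. The
{\it Gelfand transform} is
\begin{displaymath}
\GT:=\bar p_*\bar\Phi^*.
\end{displaymath}
It is continuous in the $C^\infty$-topology, and it commutes with
restrictions to open sets and with orientation preserving
diffeomorphisms.

We have $\bar\Phi^*q_2^*\pi^*\phi_2=\bar p^*\pi^*\phi_2$, and
$\bar p_*$ annihilates forms of degree $n-1$. Therefore
$\GT(q_1^*\omega_1\wedge q_2^*\pi^*\phi_2)=0$. With $f_2:=f_{\mu_2}$
and $\tau_2:=\tau_{\mu_2}$, formula \eqref{eq_formula} becomes
\begin{equation} \label{eq_formula_short}
\begin{aligned}
\omega&=\GT(q_1^*\omega_1\wedge q_2^*\tau_2)+(\pi^*f_2)\,\omega_1,\\
\phi&=\pi_*(\omega_1\wedge s^*\tau_2)+f_2\,\phi_1.
\end{aligned}
\end{equation}
In particular, it does not depend on the pair chosen for $\mu_2$.

\section{Decomposition of a Minkowski sum}
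\label{sec_decomposition}

Fix $K,B\in\Ksm$ and set
\begin{displaymath}
k:=\nabla h_K,\quad b:=\nabla h_B,\quad C_y:=K\cap(y-B),\quad
\Sigma:=S\times\inte(K+B).
\end{displaymath}

\begin{Lemma} \label{lemma_support_point}
For $(\xi,y)\in\Sigma$, there is exactly one point $z=z(\xi,y)$ of
$C_y$ with outer normal $\xi$. It is characterized by
\begin{equation} \label{eq_criterion}
\xi=\zeta-\eta\quad\text{for some }\zeta\in\Nor(K,z),\
\eta\in\Nor(B,y-z).
\end{equation}
The map $z(\cdot,y)$ is Lipschitz, with a constant independent of $y$.
\end{Lemma}

\proof
The interiors of $K$ and $y-B$ meet, so the normal cone of their
intersection is the sum of their normal cones
\cite[Corollary 23.8.1]{rock}. Thus the points $z\in C_y$ with outer
normal $\xi$ are those satisfying \eqref{eq_criterion}, and such a
point exists by compactness. Adding \eqref{eq_rolling} for $K$ and for
$B$, and using $|\zeta|+|\eta|\geq1$, we get
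\begin{displaymath}
\langle\xi,z-w\rangle\geq c\,|z-w|^2,\qquad w\in C_y.
\end{displaymath}
If $z'$ has outer normal $\xi'\in S$, it follows that
$\langle\xi-\xi',z-z'\rangle\geq2c\,|z-z'|^2$. This gives both
uniqueness and the Lipschitz bound.
\endproof

The cases $\eta=0$, $\zeta=0$ and $\zeta,\eta\neq0$ in
\eqref{eq_criterion} suggest three open subsets $M_i$ of $S\times\R^n$,
each with two maps $z_i,y_i:M_i\to\R^n$:
\begin{align*}
M_1&:=\{(\xi,v):v\in\inte B\},&
 z_1&:=k(\xi),& y_1&:=z_1+v,\\
M_2&:=\{(\xi,x):x\in\inte K\},&
 z_2&:=x,& y_2&:=z_2+b(-\xi),\\
M_3&:=\{(\xi,\eta):\eta\notin\R\xi\},&
 z_3&:=k(\xi+\eta),& y_3&:=z_3+b(\eta).
\end{align*}

\begin{Proposition} \label{prop_decomposition}
The maps $\Psi_i:=(\xi,y_i)$, $i=1,2,3$, are orientation preserving
diffeomorphisms onto disjoint open subsets of $\Sigma$, whose union has
full measure. Moreover $z\circ\Psi_i=z_i$.
\end{Proposition}

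\proof
The derivative of $y_i$ in the second variable is the identity for
$i=1,2$. For $i=3$ it is $\nabla^2h_K(\xi+\eta)+\nabla^2h_B(\eta)$,
which is positive definite because the kernels of the two summands are
distinct lines. So each $\Psi_i$ is an orientation preserving local
diffeomorphism. Its image is open and lies in $S\times(K+B)$, hence in
$\Sigma$.

Condition \eqref{eq_criterion} holds at $z_1,z_2,z_3$ with the pairs of
normals $(\xi,0)$, $(0,-\xi)$ and $(\xi+\eta,\eta)$. Hence
$z\circ\Psi_i=z_i$. On the three images, the pair $(z,y-z)$ therefore
lies in
\begin{displaymath}
\partial K\times\inte B,\qquad \inte K\times\partial B,\qquad
\partial K\times\partial B
\end{displaymath}
respectively, so the images are disjoint.

Clearly $\Psi_1$ and $\Psi_2$ are injective. A point $(\xi,y)$ in the
image of $\Psi_3$ determines $z$ and $y-z$, and with them the normal
directions $[\xi+\eta]$ and $[\eta]$. These are linearly independent,
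so the equation $\xi=(\xi+\eta)-\eta$ determines $\eta$. Thus $\Psi_3$
is injective too.

Finally, let $(\xi,y)\in\Sigma$ and take $\zeta,\eta$ as in
\eqref{eq_criterion}. If $\eta=0$, then $y\in k(\xi)+B$. If $\zeta=0$,
then $y\in K+b(-\xi)$. Otherwise $y=k(\xi+\eta)+b(\eta)$. For fixed
$\xi$, a point $y$ missed by all three maps thus lies in
$k(\xi)+\partial B$ or in $\partial K+b(-\xi)$, or is one of the four
points $k(\pm\xi)+b(\pm\xi)$. This is a null set.
\endproof

\section{Product}
\label{sec_product}

\proof[Proof of Theorem \ref{mthm_translative}]
We keep the notation of Section \ref{sec_decomposition}. By Lemma
\ref{lemma_generators},
\begin{displaymath}
f_2(x)=m(x+B),\qquad\tau_2=H_B^*m.
\end{displaymath}
We will obtain the four terms of \eqref{eq_formula_short} one at a
time. Since $x\in y-B$ means $y\in x+B$, Fubini's theorem gives
\begin{equation} \label{eq_term0}
\int_{\R^n}\Big(\int_{C_y}\phi_1\Big)dm(y)=\int_Kf_2\,\phi_1.
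\end{equation}

The set $C_y$ is empty unless $y\in K+B$, and $\partial(K+B)$ is a null
set. Using \eqref{eq_graph}, Fubini's theorem and Proposition
\ref{prop_decomposition}, we find
\begin{displaymath}
\int_{\R^n}\Big(\int_{N(C_y)}\omega_1\Big)dm(y)
=\int_\Sigma(z,\xi)^*\omega_1\wedge y^*m=I_1+I_2+I_3,
\end{displaymath}
where
\begin{displaymath}
I_i:=\int_{M_i}(z_i,\xi)^*\omega_1\wedge y_i^*m.
\end{displaymath}
Fubini's theorem applies because the integrand on $\Sigma$ is smooth on
the three open pieces and bounded. Indeed, it involves only the
$\xi$-derivatives of $z$, which are bounded by Lemma
\ref{lemma_support_point}.

On $M_1$, the form $(z_1,\xi)^*\omega_1$ is pulled back from $S$ and
has top degree there. Integrating over $v$ first, we obtain
\begin{equation} \label{eq_term1}
I_1=\int_Sm\big(k(\xi)+B\big)\,(k,\mathrm{id})^*\omega_1
=\int_{N(K)}(\pi^*f_2)\,\omega_1.
\end{equation}

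On $M_2$ we have $y_2=H_B\circ s\circ(z_2,\xi)$. The map $(z_2,\xi)$
interchanges the factors of $S\times\inte K$, and it preserves
orientation because $n(n-1)$ is even. Hence
\begin{equation} \label{eq_term2}
I_2=\int_{\pi^{-1}K}\omega_1\wedge s^*\tau_2
=\int_K\pi_*(\omega_1\wedge s^*\tau_2).
\end{equation}

On $M_3$ we have $y_3=H_B(z_3,[\eta])$. So the integrand of $I_3$ is
the pull-back of $\bar\Phi^*(q_1^*\omega_1\wedge q_2^*\tau_2)$ under
\begin{displaymath}
j:M_3\to\bar\p=\R^n\times\bar S,\qquad
j(\xi,\eta):=\big(k(\xi+\eta),[\xi:\eta]\big).
\end{displaymath}
Now $N(K)$ is the graph of $k$ over $S$, oriented by $S$. Therefore
$\bar p^{-1}N(K)$ is the graph of $k\circ\bar p_0$ over $\bar S$,
oriented by $\bar S$. The map $(\xi,\eta)\mapsto[\xi:\eta]$ is an
orientation preserving open embedding of $S\times\R^n$ into
$S^{2n-1}$. For $n\geq2$ the image of $M_3$ has full measure, and
\eqref{eq_fiber} yields
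\begin{equation} \label{eq_term3}
I_3=\int_{\bar p^{-1}N(K)}\bar\Phi^*(q_1^*\omega_1\wedge q_2^*\tau_2)
=\int_{N(K)}\GT(q_1^*\omega_1\wedge q_2^*\tau_2).
\end{equation}
For $n=1$ both sides of \eqref{eq_term3} vanish: $M_3$ is empty, and
$\tau_2$ is a multiple of $dx$, which is zero along the fibers of
$\bar p$.

Adding \eqref{eq_term0}--\eqref{eq_term3} and comparing with
\eqref{eq_formula_short} proves the theorem.
\endproof

\proof[Proof of Theorem \ref{mthm_prod}]
Formula \eqref{eq_formula} and the product are both compatible with
restriction to oriented charts, and a smooth valuation is determined by
these restrictions. We may thus assume that $X=\R^n$. It suffices to
prove, for each $K\in\Ksm$, that
\begin{equation} \label{eq_goal}
(\mu_1\cdot\mu_2)(K)=\int_{N(K)}\omega+\int_K\phi.
\end{equation}

Both sides are bilinear and continuous in the two representing pairs.
The map from pairs to valuations is open. By Proposition
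\ref{prop_density}, the pairs which represent linear combinations of
the $\mu_{A,m}$ are therefore dense. So we may assume that $\mu_1$ and
$\mu_2$ are such combinations. By \eqref{eq_formula_short}, both sides
are linear functions of $\mu_2$ itself, so we may take
$\mu_2=\mu_{B,m}$.

The slice of $\Delta K+A\times B$ with second coordinate $y$ is
$(K\cap(y-B))+A$. Hence \eqref{eq_def_product} and Fubini's theorem give
\begin{equation} \label{eq_slices}
(\mu_1\cdot\mu_{B,m})(K)=\int_{\R^n}\mu_1\big(K\cap(y-B)\big)\,dm(y)
\end{equation}
for $\mu_1=\mu_{A,m'}$, and then for linear combinations of these. Now
\eqref{eq_goal} is Theorem \ref{mthm_translative}.
\endproof

\section{Density of the valuations $\mu_{A,m}$}
\label{sec_density}

In \cite{ale1}, Proposition \ref{prop_density} rests on Alesker's
irreducibility theorem. For valuations given by forms there is an
elementary argument. It uses Hessians of support functions of
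ellipsoids as a local basis, an idea which Knoerr \cite{knoerr} applied
to translation invariant valuations and which he also credits to van
Handel.

Let $\mathcal{M}$ be the space of functions on the real symmetric
$(n-1)\times(n-1)$ matrices spanned by the minors of all orders,
including the constant $1$.

\begin{Lemma} \label{lemma_minors}
The functions $R\mapsto\det(R+Q)$, with $Q$ positive definite, span
$\mathcal{M}$.
\end{Lemma}

\proof
The identity
\begin{displaymath}
\det(R+tQ)=\det Q\,\sum_{l=0}^{n-1}t^{\,n-1-l}
\tr\big(\Lambda^lQ^{-1}\,\Lambda^lR\big)
\end{displaymath}
shows that these functions have the same span as the functions
$R\mapsto\tr(\Lambda^lP\,\Lambda^lR)$ with $P$ positive definite and
$0\leq l\leq n-1$. The latter belong to $\mathcal{M}$.

Let $L_l$ be the real span of all $\Lambda^lR$ with $R$ symmetric. A
polynomial vanishing on the positive definite matrices is zero, so
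$L_l$ is already spanned by the $\Lambda^lP$. The trace form is
positive definite on $L_l$. Thus every linear functional on $L_l$, and
in particular every matrix entry, has the form $\tr(e\,\cdot)$ with
$e\in L_l$. The entries of $\Lambda^lR$ are the minors of order $l$.
\endproof

\proof[Proof of Proposition \ref{prop_density}]
Let $W$ be the closed span of the $\mu_{A,m}$. Write $\sigma$ for the
volume form of $S$, and $R_A(\xi)$ for the restriction of
$\nabla^2h_A(\xi)$ to $\xi^\perp=T_\xi S$. Define
$\theta_A\in\Omega^{n-1}(\p_{\R^n})$ at $(x,\xi)$ by
\begin{displaymath}
\theta_A(v_1,\ldots,v_{n-1}):=\det(\xi,dH_Av_1,\ldots,dH_Av_{n-1}).
\end{displaymath}
For $K\in\Ksm$, its pull-back under $(\nabla h_K,\mathrm{id})$ is
$\det(R_K+R_A)\,\sigma$.

We first show that $(F\theta_A,0)$ represents an element of $W$ for
every $F\in C^\infty(\p_{\R^n})$. Let
$m=u\,dx_1\wedge\cdots\wedge dx_n=d\rho$, and let $g\in C^\infty(S)$ be
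real. For small $|t|$, the function $h_A+tg$ on $S$ is the support
function of some $A_t\in\Ksm$. The forms $H_{A_t}^*\rho$ depend
smoothly on $t$, so the derivative of $\mu_{A_t,m}$ at $t=0$ exists and
lies in $W$. The boundary of $K+A_t$ moves with normal velocity $g$,
whence
\begin{align*}
\frac{d}{dt}\Big|_{t=0}m(K+A_t)
&=\int_Sg\;u(\nabla h_K+\nabla h_A)\det(R_K+R_A)\,\sigma\\
&=\int_{N(K)}g(\xi)\,(u\circ H_A)\,\theta_A.
\end{align*}
Since $(H_A,\xi)$ is a diffeomorphism of $\R^n\times S$, the functions
$g(\xi)\,(u\circ H_A)$ span a dense subspace of $C^\infty(\p_{\R^n})$.
The claim follows.

Next fix $\xi_0\in S$ and an oriented orthonormal frame
$e_1,\ldots,e_{n-1}$ of $TS$ near $\xi_0$. Every positive definite $Q$
on $\xi_0^\perp$ equals $R_A(\xi_0)$ for an ellipsoid $A$: take
$h_A(\xi)^2=\langle\xi,(Q\oplus1)\xi\rangle$ on
$\xi_0^\perp\oplus\R\xi_0$. By Lemma \ref{lemma_minors}, there are
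$A_1,\ldots,A_r\in\Ksm$ such that the functions
$\det(\,\cdot+R_{A_i}(\xi))$ form a basis of $\mathcal{M}$ for
$\xi=\xi_0$. They remain a basis for $\xi$ in a neighborhood $U$ of
$\xi_0$.

Let $\omega\in\Omega^{n-1}(\p_{\R^n})$ be supported in $\R^n\times U$.
By multilinearity, the function
\begin{displaymath}
R\mapsto\omega_{(x,\xi)}\big((Re_1,e_1),\ldots,(Re_{n-1},e_{n-1})\big)
\end{displaymath}
belongs to $\mathcal{M}$. So it equals
$\sum_iF_i(x,\xi)\det(R+R_{A_i}(\xi))$ with smooth functions $F_i$
supported in $\R^n\times U$. Putting $x=\nabla h_K(\xi)$ and
$R=R_K(\xi)$, we see that $\omega$ and $\sum_iF_i\theta_{A_i}$ have the
same restriction to $N(K)$ for every $K\in\Ksm$. Thus $(\omega,0)$
represents an element of $W$, and a partition of unity on $S$ removes
the condition on the support.

Finally, $(\omega,d\rho)$ and $(\omega+\pi^*\rho,0)$ represent the same
valuation, and every $n$-form on $\R^n$ is exact. Hence $W=\V(\R^n)$.
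\endproof

\begin{Remark}
The same arguments construct the product. If $(\omega_1,\phi_1)$
represents zero, then so does \eqref{eq_formula}: for
$\mu_2=\mu_{B,m}$ by Theorem \ref{mthm_translative}, and for all
$\mu_2$ by Proposition \ref{prop_density}. So \eqref{eq_formula}
defines a continuous bilinear map on $\V(\R^n)$. It satisfies
\eqref{eq_def_product}, by Theorem \ref{mthm_translative} and the
slicing argument used for \eqref{eq_slices}. As \eqref{eq_formula} is
local and involves no coordinates, we also recover the theorem of
Alesker and Fu that the affine products in different oriented charts
fit together.
\end{Remark}

\end{document}
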